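\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{Lefschetz properties of balanced 3-polytopes via rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of a theorem of Cook, Juhnke-Kubitzke, Murai and Nevo: in characteristic other than two and three, the Stanley--Reisner ring of a balanced simplicial $2$-sphere, reduced by its colored system of parameters, has the strong Lefschetz property. We put the three color classes on the three coordinate axes and show that the resulting framework is infinitesimally rigid. The inductive step consists in placing two vertices of the same color at the same point. We also shorten the proof of the Laman-type criterion of the same authors for $(2,1)$-balanced spheres.
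\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\FF$ is an infinite field. A standard graded Artinian Gorenstein $\FF$-algebra $A=A_0\oplus\cdots\oplus A_s$ with $A_s\neq0$ has the \emph{strong Lefschetz property} (SLP) if some $\ell\in A_1$ makes $\times\ell^{s-2i}:A_i\to A_{s-i}$ bijective for every $i<s/2$. We consider algebras that come from simplicial $2$-spheres, or equivalently from simplicial $3$-polytopes.

The \emph{Stanley--Reisner ring} $\FF[\Delta]$ of a simplicial complex $\Delta$ with vertex set $V$ is the quotient of $\FF[x_v:v\in V]$ by the monomials whose support is not a face. A simplicial $2$-sphere $\Delta$ is \emph{balanced} if its graph has a proper coloring $\kappa:V\to\{1,2,3\}$. In this case the three forms $\sum_{\kappa(v)=i}x_v$ are a system of parameters for $\FF[\Delta]$ by \cite{St1}, called the \emph{colored s.o.p.} Our purpose is to give a simple proof of the following result of Cook, Juhnke-Kubitzke, Murai and Nevo \cite[Theorem 1.1]{CJMN}.

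\begin{theorem}\label{thm:main1}
Suppose that $\mathrm{char}(\FF)\neq2,3$. If $\Delta$ is a balanced simplicial $2$-sphere with colored s.o.p.\ $\Theta$, then $\FF[\Delta]/(\Theta)$ has the SLP.
\end{theorem}

The proof in \cite{CJMN} is an induction based on Batagelj's theorem \cite{Ba}, which reduces every balanced $2$-sphere to octahedra by cutting along missing triangles and contracting pairs of vertices. Cutting is handled by a theorem of Babson and Nevo \cite{BN}. Contraction is the hard step. It requires an auxiliary complex, an exact sequence, a one-parameter family of ideals, and two changes of coordinates that recover the colored s.o.p.

We keep these two reductions, but apply them to a statement for which both are immediate: \emph{$\Delta$ is infinitesimally rigid when the vertices of color $i$ are placed generically on the $i$th coordinate axis}. The two vertices to be contracted lie on the same axis, so we may put them at the same point. They have three common neighbors, which force them to move together. This observation replaces all of the algebra just listed. No deformation of ideals is needed, and neither \cite{Ba} nor \cite{BN} is quoted in the proof. The only fact about $\FF[\Delta]/(\Theta)$ that we take from the literature is its Hilbert function.

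The tools are not new. The relation between Stanley--Reisner rings and rigidity is due to Lee \cite{Lee}. Oba \cite{Oba} restated Theorem \ref{thm:main1} over $\mathbb R$ in terms of frameworks on the coordinate axes, and used it, without reproving it, as a base case in higher dimensions. Making two vertices coincide is the idea behind Whiteley's spider split (see \cite{Wh1,Wh2}), and Kalai, Nevo and Novik \cite{KNN} used it for planar bipartite graphs. Our contribution is to notice that this device respects the axes and does all the work in Batagelj's contraction.

The same language applies to the second result of \cite{CJMN}. A simplicial $2$-sphere is \emph{$(2,1)$-balanced} if its vertices are colored so that each facet has two blue vertices and one red vertex. A \emph{$(2,1)$-colored s.o.p.} is a system of parameters consisting of two linear forms in the blue variables and one in the red variables. We write $e(W)$ for the number of edges with both ends in $W$.

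\begin{theorem}[{\cite[Theorem 1.2]{CJMN}}]\label{thm:main2}
Suppose that $\mathrm{char}(\FF)\neq2,3$. For a $(2,1)$-balanced simplicial $2$-sphere $\Delta$, the following are equivalent.
\begin{itemize}
\item[(i)] $\FF[\Delta]/(\Theta)$ has the SLP for some $(2,1)$-colored s.o.p.\ $\Theta$.
\item[(ii)] $e(W)\le2|W|-3$ for every set $W$ of at least two blue vertices.
\end{itemize}
\end{theorem}

Section \ref{sect:prel} collects elementary facts on spheres and frameworks, and Section \ref{sect:Lefschetz} proves Theorem \ref{thm:main1}. Section \ref{sect:aBalanced}, which is not needed for Theorem \ref{thm:main1}, proves Theorem \ref{thm:main2}.

\section{Preliminaries}\label{sect:prel}

From now on we assume that $\mathrm{char}(\FF)\ne2,3$.

\subsection{Simplicial complexes}
Let $\Delta$ be a simplicial $2$-sphere with $n$ vertices. We regard it as a simple graph with $n\ge4$ vertices, drawn on the sphere so that every region is a triangle. If $\Theta=\theta_1,\theta_2,\theta_3$ is a linear system of parameters (l.s.o.p.) for $\FF[\Delta]$, then $A=\FF[\Delta]/(\Theta)$ is Gorenstein, $A=A_0\oplus\cdots\oplus A_3$, and
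\begin{equation}\label{eq:hilbert}
\dim A_0=\dim A_3=1,\qquad \dim A_1=\dim A_2=n-3;
\end{equation}
see \cite[Chapter II]{St2}.

\subsection{Operations on simplicial spheres}
A \emph{missing triangle} is a set $\sigma$ of three pairwise adjacent vertices that is not a face. It cuts $\Delta$ into two discs, each with an interior vertex. Closing each disc with the face $\sigma$ gives simplicial $2$-spheres $\Gamma_1,\Gamma_2$ with fewer vertices, and we write $\Delta=\Gamma_1\#_\sigma\Gamma_2$. Their graphs are induced subgraphs of the graph of $\Delta$.

Suppose that $n\geq5$ and that the ends of an edge $uv$ have exactly two common neighbors. To \emph{contract} $uv$, we shrink it to a vertex, again called $v$, and flatten the two adjacent triangles to edges. No multiple edges remain, so the result is a simplicial $2$-sphere.

\subsection{Frameworks}
We use the standard bilinear form $a\cdot b$ and the standard basis $e_1,e_2,e_3$ of $\FF^3$.

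\begin{definition}
A \emph{placement} of $\Delta$ assigns a point $p_v\in\FF^3$ to each vertex $v$; the points need not be distinct. A \emph{motion} of $p$ is a family of vectors $m_v\in\FF^3$ such that
\begin{equation}\label{eq:motion}
(p_u-p_v)\cdot(m_u-m_v)=0\quad\text{for every edge }uv.
\end{equation}
The motions $m_v=Sp_v+c$, with $S$ a skew-symmetric matrix and $c\in\FF^3$, are called \emph{trivial}. The placement is \emph{rigid} if its points are not collinear and all its motions are trivial.
\end{definition}

If $Sp_v+c$ vanishes at three non-collinear points, then $S$ has rank at most one. Being skew-symmetric, $S$ is zero, and then so is $c$. This has two standard consequences.

First, the trivial motions of a non-collinear placement form a space of dimension $6$. Such a placement is therefore rigid exactly when the solution space of \eqref{eq:motion} has dimension at most $6$. So rigidity is a Zariski-open condition: \emph{if a vector space of placements has one rigid member, then its generic member is rigid}. Here ``generic'' means belonging to a suitable nonempty open subset. As $\FF$ is infinite, finitely many generic conditions can be met at once.

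Second, rigid placements can be glued.

\begin{lemma}\label{lem:glue}
A placement of $\Gamma_1\#_\sigma\Gamma_2$ is rigid if it is rigid on $\Gamma_1$ and on $\Gamma_2$ and the three points of $\sigma$ are not collinear.
\end{lemma}

\begin{proof}
A motion restricts to a trivial motion on each $\Gamma_i$. These two agree on $\sigma$, so they have the same $S$ and $c$.
\end{proof}

\section{Lefschetz properties of $2$-spheres}\label{sect:Lefschetz}

We begin with the part of Lee's correspondence that we need. For a placement $p$, let $\Theta_p$ consist of the three forms $\theta_i=\sum_v(p_v\cdot e_i)x_v$.

\begin{lemma}\label{lem:SLP}
Let $p$ be a rigid placement of a simplicial $2$-sphere $\Delta$ such that $\Theta_p$ is an l.s.o.p. Then $A=\FF[\Delta]/(\Theta_p)$ has the SLP.
\end{lemma}

\begin{proof}
Let $\ell=\sum_vx_v$, and suppose that $b=\sum_vb_vx_v$ satisfies $\ell b=0$ in $A$. Then there are vectors $m_v\in\FF^3$ with
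$\ell b=\sum_{i}\theta_i\sum_v(m_v\cdot e_i)x_v$ in $\FF[\Delta]$.
Comparing the coefficients of $x_v^2$, and of $x_ux_v$ for an edge $uv$, we get
$$b_v=p_v\cdot m_v,\qquad b_u+b_v=p_u\cdot m_v+p_v\cdot m_u.$$
Substituting the first equation into the second gives \eqref{eq:motion}. Hence $m_v=Sp_v+c$ with $S$ skew-symmetric, and $b_v=p_v\cdot c$. Thus $b$ is a linear combination of the $\theta_i$, that is, $b=0$ in $A$. By \eqref{eq:hilbert}, $\times\ell:A_1\to A_2$ is bijective. The same then holds for a generic linear form.

Since $6$ is invertible, $A_3$ is spanned by cubes of linear forms. So a generic linear form also has a nonzero cube, which gives the bijection $A_0\to A_3$.
\end{proof}

Now let $\Delta$ be balanced, with coloring $\kappa$. We call a placement \emph{axial} if $p_v\in\FF e_{\kappa(v)}$ for all $v$. The axial placements form a vector space. The next two lemmas are the base and the step of our induction.

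\begin{lemma}\label{lem:oct}
The boundary of the octahedron has a rigid axial placement.
\end{lemma}

\begin{proof}
Place the vertices at $\pm e_1,\pm e_2,\pm e_3$, and write the value of a motion at $\pm e_i$ as $c_i\pm s_i$. For $i\ne j$ and signs $\varepsilon,\delta$, equation \eqref{eq:motion} for the edge from $\varepsilon e_i$ to $\delta e_j$ reads
$$(e_i\cdot s_i+e_j\cdot s_j)+(\varepsilon e_i-\delta e_j)\cdot(c_i-c_j)-\varepsilon\delta\,(e_i\cdot s_j+e_j\cdot s_i)=0.$$
As this holds for all four choices of signs, the coefficients of $1,\varepsilon,\delta,\varepsilon\delta$ vanish. Those of $\varepsilon$ give $c_1=c_2=c_3$. Those of $1$ say that the three numbers $e_i\cdot s_i$ have pairwise sums zero, so they are zero. With those of $\varepsilon\delta$, this shows that the matrix $S$ with columns $s_1,s_2,s_3$ is skew-symmetric. The motion is $Sp_v+c_1$.
\end{proof}

Let $w$ be a vertex of degree $4$ whose neighbors are $u,s,v,t$ in cyclic order, so that $\kappa(u)=\kappa(v)$ and $\kappa(s)=\kappa(t)$. We call $(u,v)$ \emph{contractible} if $u$ and $v$ have no common neighbors besides $s,t,w$. In that case, replace the four triangles at $w$ by $uvs$ and $uvt$, and contract the new edge $uv$. This is allowed because $\Delta$ has at least two vertices of each color, so at least five remain when $w$ is removed. We obtain a balanced simplicial $2$-sphere $\Delta'$, whose graph arises from that of $\Delta$ by deleting $w$ and identifying $u$ with $v$.

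\begin{lemma}\label{lem:contract}
If $\Delta'$ has a rigid axial placement, then so does $\Delta$.
\end{lemma}

\begin{proof}
Take a generic axial placement $p$ of $\Delta'$, and extend it to $\Delta$ by
$$p_u=p_v,\qquad p_w=e_{\kappa(w)}.$$
The points $p_v,p_s,p_t$ affinely span a coordinate plane that does not contain $p_w$. So $p_v,p_s,p_t,p_w$ are affinely independent.

Let $m$ be a motion. For $y\in\{s,t,w\}$, subtracting the equations of the edges $uy$ and $vy$ gives $(p_v-p_y)\cdot(m_u-m_v)=0$. Hence $m_u=m_v$, and $m$ defines a motion of $\Delta'$. That motion is trivial, so after subtracting a trivial motion we may assume that $m$ vanishes away from $w$. Then $(p_w-p_y)\cdot m_w=0$ for $y\in\{v,s,t\}$, and so $m_w=0$.
\end{proof}

\begin{theorem}\label{thm:axial}
A generic axial placement of a balanced simplicial $2$-sphere $\Delta$ is rigid.
\end{theorem}

\begin{proof}
It is enough to find one rigid axial placement, and we use induction on the number of vertices. If $\Delta$ has a missing triangle $\sigma$, write $\Delta=\Gamma_1\#_\sigma\Gamma_2$. A generic axial placement is rigid on both $\Gamma_i$ and non-collinear on $\sigma$, so Lemma \ref{lem:glue} applies.

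Assume that there is no missing triangle. Two colors alternate around each vertex, so all degrees are even and at least $4$. By Euler's formula the average degree is less than $6$. Hence some vertex $w$ has degree $4$; let $u,s,v,t$ be its neighbors in cyclic order. If $(u,v)$ or $(s,t)$ is contractible, we are done by induction and Lemma \ref{lem:contract}.

Otherwise $u,v$ have a common neighbor $y\notin\{s,t,w\}$, and $s,t$ have a common neighbor $z\notin\{u,v,w\}$. The cycle $wuyv$ separates $s$ from $t$, because the edges $ws$ and $wt$ leave it on opposite sides. The path $szt$ must meet this cycle, so $z=y$. Thus $y$ is adjacent to all of $u,s,v,t$, and the triangles $yus,ysv,yvt,ytu$ are faces since none is missing. With the four faces at $w$ they form the boundary of an octahedron. This is a $2$-sphere, hence all of $\Delta$, and Lemma \ref{lem:oct} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
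By Theorem \ref{thm:axial}, there is a rigid placement $p_v=\lambda_ve_{\kappa(v)}$ with all $\lambda_v\neq0$. The automorphism $x_v\mapsto\lambda_vx_v$ of $\FF[\Delta]$ takes the colored s.o.p.\ $\Theta$ to $\Theta_p$. So $\Theta_p$ is an l.s.o.p., and $\FF[\Delta]/(\Theta)\cong\FF[\Delta]/(\Theta_p)$ has the SLP by Lemma \ref{lem:SLP}.
\end{proof}

\section{$(2,1)$-balanced simplicial spheres}\label{sect:aBalanced}

We now turn to Theorem \ref{thm:main2}. The plan is that of \cite[Section 4]{CJMN}: allow facets with three blue vertices, and contract blue edges. We replace the deformation of ideals by Whiteley's vertex splitting argument \cite{Wh1}, and the iterative search for a suitable edge by a single extremal choice. A closely related contraction theorem for plane Laman graphs is due to Fekete, Jord\'an and Whiteley \cite{FJW}.

We call a red and blue coloring of a simplicial $2$-sphere \emph{sparse} if no two red vertices are adjacent and condition (ii) of Theorem \ref{thm:main2} holds.

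\begin{lemma}\label{lem:edge}
Let $\Delta$ be a sparsely colored simplicial $2$-sphere with at least five vertices and no missing triangle. Then $\Delta$ has a facet $uvs$, with $u,v$ blue and $s$ red, such that the coloring remains sparse when $uv$ is contracted.
\end{lemma}

\begin{proof}
Call a set $W$ of at least two blue vertices \emph{tight} if $e(W)=2|W|-3$. We use two facts.
\begin{itemize}
\item[(a)] If tight sets $W,W'$ share at least two vertices, then $W\cup W'$ is tight, and each of its edges lies in $W$ or in $W'$. Indeed, $e(W)+e(W')-e(W\cap W')\ge2|W\cup W'|-3$.
\item[(b)] A tight set with $k\ge3$ vertices contains a triangle, since a triangle-free planar graph on $k$ vertices has at most $2k-4$ edges.
\end{itemize}

We claim that there is a facet $uvt$, with $u,v$ blue, such that every tight set properly containing $\{u,v\}$ contains $t$. If there is no blue triangle, any blue edge will do, by (b). Otherwise, for a blue triangle $T$ and $t\in T$, let $W(T,t)$ be the largest tight set that contains $T\setminus\{t\}$ and avoids $t$. It exists by (a). For distinct $t,t'\in T$, the edge $tt'$ lies in $W(T,t)\cup W(T,t')$ but in neither of the two sets. By (a), these sets meet only in the third vertex of $T$.

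Choose $(T,t)$ so that $W=W(T,t)$ has minimum size, and suppose that $|W|\geq3$. By (b), $W$ contains a triangle $T'$. Since $t\notin T'$, it lies in at most one of the three sets $W(T',t')$. Choose $t'\in T'$ with $t\notin W(T',t')$. Then $W\cup W(T',t')$ avoids $t$ and is tight by (a), so it equals $W$. Hence $W(T',t')\subseteq W\setminus\{t'\}$, contrary to minimality. Therefore $W=T\setminus\{t\}$, which proves the claim with $T=uvt$.

Let $uvs$ be the other facet containing $uv$. Then $s$ is red, since otherwise $\{u,v,s\}$ would be a tight set avoiding $t$. Contracting $uv$ creates no edge between red vertices. A blue set properly containing $\{u,v\}$ loses one vertex and at least one edge. If it is tight, it contains $t$ and loses at least two edges. In both cases the inequality in (ii) survives. Blue sets of the contracted sphere that avoid the merged vertex gain no edges.
\end{proof}

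We call a placement \emph{adapted} if the blue vertices lie in the plane $H=\FF e_1+\FF e_2$ and the red vertices lie on the line $\FF e_3$. In a generic adapted placement, three vertices that are not all red are not collinear.

\begin{theorem}\label{thm:adapted}
A generic adapted placement of a sparsely colored simplicial $2$-sphere $\Delta$ is rigid.
\end{theorem}

\begin{proof}
We use induction on the number $n$ of vertices. If $n=4$, exactly one vertex is red, so the four points are affinely independent. A motion then has the form $m_v=Sp_v+c$ for some matrix $S$. By \eqref{eq:motion}, the quadratic form $a\cdot Sa$ vanishes on the vectors of a basis and on their differences, so $S$ is skew-symmetric. If $\Delta$ has a missing triangle, we apply induction and Lemma \ref{lem:glue}.

In the remaining case, take $uvs$ from Lemma \ref{lem:edge}, let $uvt$ be the other facet containing $uv$, and let $\Delta'$ be obtained by contracting $uv$. A generic adapted placement $p$ of $\Delta'$ is rigid by induction. The vectors $p_s-p_v$ and $p_t-p_v$ span a plane, which is not $H$ because $s$ is red. Choose $d\in H$ outside this plane, and extend $p$ to $\Delta$ by $p_u=p_v+\tau d$, where $\tau\in\FF$.

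In the system \eqref{eq:motion}, replace the equation of $uv$ by $d\cdot(m_u-m_v)=0$. For $\tau\ne0$ this does not change the solutions. For $\tau=0$, a solution has $m_u-m_v$ orthogonal to $d$, $p_s-p_v$ and $p_t-p_v$. So $m_u=m_v$, and $m$ is a motion of $\Delta'$. Thus the solution space has dimension at most $6$ for $\tau=0$, and hence for all but finitely many $\tau$. Any nonzero such $\tau$ gives a rigid adapted placement of $\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Assume (ii), and let $p$ be a generic adapted placement. It is rigid by Theorem \ref{thm:adapted}. The forms $\Theta_p$ are an l.s.o.p.\ whenever the three vectors $p_v$ of each facet are linearly independent \cite[III, Lemma 2.4]{St2}, and this is the case here. So $\Theta_p$ is a $(2,1)$-colored s.o.p., and (i) follows from Lemma \ref{lem:SLP}.

For the converse we repeat the dimension count of \cite{CJMN}. Assume (i), let $\theta_1,\theta_2$ be the blue forms of $\Theta$, and let $\ell$ be a Lefschetz element. Let $W$ be a set of $k\geq3$ blue vertices, the case $k=2$ being trivial. Setting $x_v=0$ for $v\notin W$ kills the red form and turns $\FF[\Delta]_2$ into a space of dimension $k+e(W)$. This space is spanned by multiples of $\theta_1,\theta_2,\ell$. An ideal generated by three linear forms in $k$ variables has dimension at most $k+(k-1)+(k-2)$ in degree two. Hence $e(W)\le2k-3$.
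\end{proof}

\begin{thebibliography}{CJMN}

\bibitem[BN]{BN}
E. Babson and E. Nevo,
Lefschetz properties and basic constructions on simplicial spheres,
J. Algebraic Combin. \textbf{31} (2010), 111--129.

\bibitem[Ba]{Ba}
V. Batagelj,
Inductive definition of two restricted classes of triangulations,
Discrete Math. \textbf{52} (1984), 113--121.

\bibitem[CJMN]{CJMN}
D. Cook II, M. Juhnke-Kubitzke, S. Murai and E. Nevo,
Lefschetz properties of balanced 3-polytopes,
Rocky Mountain J. Math. \textbf{48} (2018), 769--790; arXiv:1606.02028.

\bibitem[FJW]{FJW}
Z. Fekete, T. Jord\'an and W. Whiteley,
An inductive construction for plane Laman graphs via vertex splitting,
in \emph{Algorithms -- ESA 2004}, Springer, 2004.

\bibitem[KNN]{KNN}
G. Kalai, E. Nevo and I. Novik,
Bipartite rigidity,
Trans. Amer. Math. Soc. \textbf{368} (2016), 5515--5545.

\bibitem[Lee]{Lee}
C. W. Lee,
P.L.-spheres, convex polytopes, and stress,
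Discrete Comput. Geom. \textbf{15} (1996), 389--421.

\bibitem[Oba]{Oba}
R. Oba,
Rigidity of balanced minimal cycle complexes,
arXiv:2310.05005.

\bibitem[St1]{St1}
R. P. Stanley,
Balanced Cohen--Macaulay complexes,
Trans. Amer. Math. Soc. \textbf{249} (1979), 139--157.

\bibitem[St2]{St2}
R. P. Stanley,
\emph{Combinatorics and Commutative Algebra}, second edition,
Birkh\"auser, 1996.

\bibitem[Wh1]{Wh1}
W. Whiteley,
Vertex splitting in isostatic frameworks,
Structural Topology \textbf{16} (1990), 23--30.

\bibitem[Wh2]{Wh2}
W. Whiteley,
Some matroids from discrete applied geometry,
in \emph{Matroid Theory}, Contemp. Math. \textbf{197}, Amer. Math. Soc., 1996, 171--311.

\end{thebibliography}

\end{document}
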